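\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Maximal heights of rogue waves in the resonant interaction of three waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how high the rational rogue waves of the three-wave resonant interaction equations can rise, in the soliton-exchange case, as their internal parameters vary. On the degenerate background the height is found exactly at every order. On every other background of three nonzero plane waves we find its sharp growth law in closed form. The contributions of the two spectral branch points do not add, and the law changes at a critical ratio of the two orders.
\end{abstract}

\maketitle

\textit{Introduction.}
Whether it occurs at sea, in an optical fiber or in a plasma, a rogue wave is judged first by its height \cite{kharif}. For the focusing nonlinear Schr\"odinger equation (NLSE) this quantity is well understood. The Peregrine soliton reaches three times its background \cite{peregrine}, and the rational solutions of order $N$ reach $2N+1$ times the background \cite{akh,height}.

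The three-wave resonant interaction (TWRI) equations have a much richer set of rogue waves. The first were found by Baronio, Conforti, Degasperis and Lombardo \cite{BCDL} on a special background, with peaks of twice and of more than three times its level. Other backgrounds and higher orders followed \cite{DL,chen,wang,ZYW}. The most general family we know of is due to Yang and Yang \cite{YY,YY2}. It carries two orders $(N_1,N_2)$, and its number of free parameters grows with them.

Much less is known about heights. The closest result is that of Zhang, Ling and Yan \cite{ZLY}, who found maximal amplitudes for iterated Darboux transformations of coupled NLSEs at a maximally degenerate branch point. There each iteration can add the same, largest possible, amount. On a generic background, rationality confines each Darboux vector to a plane that depends on all the earlier steps, and adding up the steps gives only an upper bound.

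In this Letter we solve the height problem for the whole TWRI family: exactly on the background of Ref.~\cite{BCDL}, and to leading order in $N_1+N_2$ on all the others. We first state and discuss the results, and then prove them.

\textit{TWRI equations and rogue wave heights.}
In the soliton-exchange case, with $V_1>V_2>0$, the equations are
\begin{align}
E_{1t}+V_1E_{1z}&=E_2^*E_3^*,\nonumber\\
E_{2t}+V_2E_{2z}&=-E_1^*E_3^*,\label{twri}\\
E_{3t}&=E_1^*E_2^*.\nonumber
\end{align}
We set
\begin{gather*}
u_{1,2}=\sqrt{V_{1,2}(V_1-V_2)}\,E_{1,2},\qquad u_3=\sqrt{V_1V_2}\,E_3,\\
t=V_2x_1-V_1x_2+(V_1-V_2)x_3,\quad z=V_1V_2(x_1-x_2).
\end{gather*}
With $\partial_l=\partial/\partial x_l$ and $\{j,k,l\}=\{1,2,3\}$, Eqs.~(\ref{twri}) become
\begin{equation}\label{sym}
\partial_lu_l=u_j^*u_k^*,\qquad(\partial_1+\partial_2+\partial_3)u_l=0 .
\end{equation}
A plane wave is fixed by its amplitudes $a_l=|u_l|>0$, up to phase symmetries and complex conjugation. Since (\ref{sym}) is invariant under permutations, we number the waves so that $a_1\ge a_2\ge a_3$.

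Rogue waves are attached to the two critical points in $\re y>0$ of
\begin{equation}\label{F}
F(y)=y+\frac{a_1^2}{y}+\frac{a_2^2}{y-ia_1a_2/a_3}.
\end{equation}
These points coincide exactly when $a_1=a_2=a_3$, which is the background of Ref.~\cite{BCDL}. The waves of order $(N_1,N_2)$ are defined in the next section. We denote by $H_l$ the supremum of $|u_l|$ over $z$, $t$ and all waves of that order.

\medskip
\noindent\textbf{Theorem 1.} \emph{If $a_1=a_2=a_3=a$, then for all $N_1,N_2\ge0$ and $l=1,2,3$,}
\begin{equation}\label{exact}
\frac{H_l}{a}=\max\Big\{1+\tfrac{3\sqrt3}{2}N_1,\ 2+\tfrac{3\sqrt3}{2}(N_2-1)\Big\}.
\end{equation}

The solutions of Ref.~\cite{BCDL} with $\gamma_3=0$ and $\gamma_3\neq0$ have orders $(0,1)$ and $(1,0)$. Their maximal amplification factors are therefore $2$ and $1+3\sqrt3/2\approx3.60$. The case $N_2=0$ of (\ref{exact}) is the three-wave counterpart of the result of Ref.~\cite{ZLY}.

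For any other background, let $\lambda_1,\lambda_2$ be the two critical values of $F$ and put $\eta_n=\re\lambda_n>0$. We label them so that $\eta_1\ge\eta_2$, resolving a tie by continuity from $a_1>a_2>a_3$. The order $N_n$ belongs to $\lambda_n$. Define
\[
\mu=\frac{|\lambda_1+\lambda_2^*|+|\lambda_1-\lambda_2|}{|\lambda_1+\lambda_2^*|-|\lambda_1-\lambda_2|}>1,
\quad S=N_1\eta_1+N_2\eta_2 .
\]
If $N_1\le\mu N_2$ and $N_2\le\mu N_1$, put
\begin{subequations}\label{Delta}
\begin{equation}\label{Da}
\Delta=N_1\eta_1-N_2\eta_2 .
\end{equation}
If $N_1\ge\mu N_2$ or $N_2\ge\mu N_1$, put respectively
\begin{align}
\Delta&=\sqrt{(N_1^2\eta_1-\mu N_2^2\eta_2)(\eta_1-\eta_2/\mu)},\label{Db}\\
\Delta&=-\sqrt{(N_2^2\eta_2-\mu N_1^2\eta_1)(\eta_2-\eta_1/\mu)} .
\end{align}
\end{subequations}
The expressions agree where their ranges meet.

\medskip
\noindent\textbf{Theorem 2.} \emph{Fix a background whose amplitudes are not all equal. As $N_1+N_2\to\infty$,}
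\begin{equation}\label{law}
H_1\simeq\frac{S+\Delta}2,\quad H_2\simeq\frac{S-\Delta}2,\quad H_3\simeq\frac{S-|\Delta|}2,
\end{equation}
\emph{with errors $o(N_1+N_2)$, uniformly in $N_1:N_2$. The errors are bounded if $N_1:N_2$ is fixed, $\Delta\ne0$, and either $N_1N_2=0$ or $\mu^{-1}<N_1/N_2<\mu$.}
\medskip

Adding the largest possible contributions of all Darboux steps gives $H_l\le a_l+S$. The analogous bound is attained for the NLSE. Here $|\Delta|<S$, so this bound has the wrong slope on every nondegenerate background.

In the range (\ref{Da}) the law reads
\[
H_1\simeq N_1\eta_1,\quad H_2\simeq N_2\eta_2,\quad H_3\simeq\min_n N_n\eta_n .
\]
Each of the two stronger waves is then governed by a single branch point. Raising $N_2$ at fixed $N_1$ increases $H_1$ until $N_2=N_1/\mu$. It has no effect at leading order from there to $N_2=\mu N_1$, and then increases $H_1$ again.

As an example, take $(a_1,a_2,a_3)=(5,4,4)$. The critical points of $F$ are $2\sqrt6+i$ and $3+4i$, so that $\eta_1=24\sqrt6/5$, $\eta_2=54/5$ and $\mu=\eta_1/\eta_2$. At order $(N,0)$,
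\[
H_{1,2}=\tfrac35\big(4\sqrt6\pm\sqrt{15}\big)N+O(1).
\]
The slopes are about $8.2$ and $3.6$, while that of the Darboux bound is about $11.8$.

\textit{The family of solutions.}
We write the known Gram determinant solutions \cite{GM,YY} in terms of subspaces, in the spirit of Ref.~\cite{SW}. Let $\mathcal H$ be the Hardy space of the unit disk, with kernel $K_0(w,v)=1/(1-wv^*)$. Put $\zeta_l=e^{2\pi il/3}$, $\rho_l=\sqrt3\,a_ja_k/a_l$ and
\[
c_l(w)=\frac{\rho_l}2\,\frac{\zeta_l+w}{\zeta_l-w},\qquad\lambda=c_1+c_2+c_3 .
\]
These functions are imaginary on the unit circle, and
\begin{equation}\label{basic}
[c_l(w)+c_l(v)^*]K_0(w,v)=\rho_lK_0(w,\zeta_l)K_0(\zeta_l,v).
\end{equation}
In the variable $y=c_3(w)-c_3(\zeta_2)$, a comparison of poles shows that $\lambda=F(y)$ up to an imaginary constant, which plays no role.

The map $\lambda$ covers the right half-plane three times, so it has two critical points $p_1,p_2$ in the disk. For equal amplitudes,
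\begin{equation}\label{cube}
\lambda=\eta\,\frac{1+w^3}{1-w^3},\qquad\eta=\frac{3\sqrt3}{2}a .
\end{equation}
Conversely, if $p_1=p_2$, then $\lambda$ is invariant under a disk automorphism of order three. This automorphism permutes the $\zeta_l$, so it is a rotation and the $\rho_l$ are equal.

Let $\Theta$ be a finite Blaschke product vanishing only at critical points, so that $\mathcal H/\Theta\mathcal H$ is a space of Taylor jets. We call a subspace $\M\supset\Theta\mathcal H$ \emph{admissible} if its jets are invariant under multiplication by $\lambda$. The order $(N_1,N_2)$ is defined as follows.

(i) If $p_1\ne p_2$, choose any $g$ holomorphic and nonzero near $p_1$ and $p_2$. Then $\M$ consists of the functions that agree, modulo $(w-p_n)^{2N_n}$, with $g$ times a polynomial in $\lambda$, for $n=1,2$. Here $\Theta$ has a zero of order $2N_n$ at $p_n$.

(ii) In the case (\ref{cube}), admissibility means $w^3\M\subset\M$. We require that the least orders of vanishing at $0$ of elements of $\M$, in the three classes modulo $3$, be $0$, $3N_2+1$ and $3N_1+2$.

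Let $W=\M^\perp$, a finite-dimensional space of rational functions, and let $K_W$ be its reproducing kernel. Put $K=K_0-K_W$ and
\begin{equation}\label{MR}
\begin{aligned}
M_{jk}&=\sqrt{\rho_j\rho_k}\,K_W(\zeta_j,\zeta_k),\\
R_{jk}&=\sqrt{\rho_j\rho_k}\,K(\zeta_j,\zeta_k)=R^0_{jk}-M_{jk}.
\end{aligned}
\end{equation}
The first line is also used for $j=k$. The term $R^0_{jk}$ comes from $K_0$ and has modulus $a_l$.

To see that (\ref{MR}) yields solutions, let $A_l$ be the adjoint of multiplication by $c_l$ on jets. It acts on $(\Theta\mathcal H)^\perp$, which is spanned by the kernels $K_0(\cdot,p_n)$ and their derivatives in $p_n^*$. Define $e_l$ in this space by $e_l^\dagger f=\sqrt{\rho_l}f(\zeta_l)$. Equation (\ref{basic}) and its derivatives give
\begin{equation}\label{A}
\begin{gathered}
A_lf=-c_lf+\rho_lK_0(\cdot,\zeta_l)f(\zeta_l),\\
A_l+A_l^\dagger=e_le_l^\dagger .
\end{gathered}
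\end{equation}
Let $W$ evolve as $\exp(\sum x_lA_l)W$. This multiplies the jets of $\M$ by $\exp(-\sum x_lc_l)$ and preserves the order. The orthogonal projector $P$ onto $W$ obeys
\begin{equation}\label{P}
\partial_lP=A_lP+PA_l^\dagger-Pe_le_l^\dagger P .
\end{equation}
Moreover $\sum\partial_lP=0$, because $W$ is invariant under $A=\sum A_l$. Since $M_{jk}=e_j^\dagger Pe_k$, Eqs.~(\ref{basic}), (\ref{A}) and (\ref{P}) give
\[
\partial_lR_{jk}=[c_l(\zeta_k)-c_l(\zeta_j)]R_{jk}+R_{jl}R_{lk}.
\]
Hence, for cyclic $(j,k,l)$, the fields
\begin{equation}\label{sol}
u_l=e^{\chi_j-\chi_k}R_{jk},\quad\chi_j=\sum_{n\ne j}c_n(\zeta_j)(x_n-x_j),
\end{equation}
are nonsingular solutions of (\ref{sym}). The $\chi_j$ are imaginary. The $R_{jk}$ are rational, because $W$ splits into parts belonging to the distinct critical points, where each $A_l$ is a scalar plus a nilpotent operator.

Each $R_{jk}$ is a bordered Gram determinant divided by the Gram determinant of $W$. In case (i), a basis of $W$ involves derivatives of the kernel of leading orders $1,3,\dots,2N_n-1$. In case (ii) the orders are $2,5,\dots,3N_1-1$ and $1,4,\dots,3N_2-2$. In the variable $y$ these are the determinants of Refs.~\cite{YY,YY2}. Their localization, described there, is not needed below.

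By (\ref{sol}), $H_l$ is the supremum of $|R_{jk}|$ over all $\M$ of the given order. The matrix $M$ is positive semidefinite, and (\ref{A}) gives
\begin{equation}\label{trace}
\tr M=2\re\tr(A|_W).
\end{equation}
This equals $2S$ in case (i) and $2\eta\dim W$ in case (ii).

\textit{Equal amplitudes.}
We now prove Theorem 1. For any admissible $\M$, let $d_1<d_2<d_3$ be the least orders of vanishing in the three classes. Replacing $\M$ by $w\M$ multiplies $K(w,v)$ by $wv^*$ and leaves $|R_{jk}|$ unchanged. The supremum of $|R_{jk}|$ at given $d_1,d_2,d_3$ is therefore a function $H(\alpha,\beta)$ of the gaps $\alpha=d_2-d_1$ and $\beta=d_3-d_2$. We claim that
\begin{equation}\label{rec}
H(\alpha+3,\beta)=H(\alpha,\beta+3)=H(\alpha,\beta)+\eta .
\end{equation}

Suppose that one admissible space is the orthogonal sum of another and of $\mathbb Cf$, with $\|f\|=1$. Their matrices $M$ differ by $bb^\dagger$, where $b_j=\sqrt{\rho_j}f(\zeta_j)$. By (\ref{trace}), $|b|^2=2\eta$, and so $|b_jb_k|\le\eta$.

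If $\M$ has gaps $(\alpha+3,\beta)$, its elements of order above $d_1$ form an admissible space with gaps $(\alpha,\beta)$. If $\M$ has gaps $(\alpha,\beta+3)$, the same holds for $\M+\mathbb Cw^{d_3-3}$, because $w^{d_3}\mathcal H\subset\M$. This gives the upper bounds in (\ref{rec}).

Conversely, let $\M$ have gaps $(\alpha,\beta)$ and $d_1\ge3$. Take a unit vector $f$ in the three-dimensional space $\M\ominus w^3\M$. Both $\M\oplus\mathbb Cw^{-3}f$ and $\M\ominus\mathbb Cf$ are admissible. The first has gaps $(\alpha+3,\beta)$ if $f$ has order $d_1$. The second has gaps $(\alpha,\beta+3)$ if $f$ is not orthogonal to $w^{d_3}$. Each condition holds for a dense set of $f$. Since $|b|^2=2\eta$ for every such unit vector, the linear map $f\mapsto b$ is onto $\mathbb C^3$. Thus $b_jb_k^*$ comes arbitrarily close to any number of modulus $\eta$, which proves (\ref{rec}).

The gaps satisfy $\alpha\equiv\beta\not\equiv0$ modulo $3$, so two initial values suffice. The plane wave gives $H(1,1)=a$. For gaps $(2,2)$ and $d_1=0$, the space $W$ is spanned by a unit vector $f=f_0+f_1w$ with $f_1\neq0$. By symmetry we may take $\zeta_j=\zeta_k^*=e^{i\pi/3}$. Put $X=2\re f_0f_1^*$ and $Y=|f_1|^2-|f_0|^2$, so that $X^2+Y^2\le1$. Then
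\begin{align*}
|R_{jk}|^2/a^2&=\big|1-(1-e^{2\pi i/3})f(\zeta_j)f(\zeta_k)^*\big|^2\\
&=\tfrac14(1+3Y)^2+3X^2\le4-\tfrac34(1-Y)^2 .
\end{align*}
The value $4$ is attained at $f=w$, so $H(2,2)=2a$.

At order $(N_1,N_2)$ we have $\alpha+\beta=\max(3N_1+2,3N_2+1)$. If $N_1\ge N_2$, the gaps are reached from $(1,1)$ in $N_1$ steps. Otherwise they are reached from $(2,2)$ in $N_2-1$ steps. This proves (\ref{exact}).

\textit{Unequal amplitudes.}
The idea behind Theorem 2 is that suitable products of two eigenfunctions lie in a linear space that does not depend on the internal parameters.

Let $\mathcal R$ be the set of rational functions $r(w)$ with three properties. First, $|r|\le1$ on the unit circle. Second, the only poles in the disk are at $p_n$, of order at most $2N_n+1$. Third,
\begin{equation}\label{zero}
r(w_1)+r(w_2)+r(w_3)=0
\end{equation}
whenever $w_1,w_2,w_3$ are the preimages of a regular value of $\lambda$. We use $\xi=1/\lambda$ as a coordinate near each $\zeta_j$, and put
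\[
\tau_1=\frac{S-\Delta}2,\quad\tau_2=\frac{S+\Delta}2,\quad\tau_3=\frac{S+|\Delta|}2 .
\]

\noindent\textbf{Lemma.} \emph{Fix $C_0$ and a small $\delta_0>0$. Let $r\in\mathcal R$, and let $f$ be holomorphic on the half-disk $|\xi|\le\delta_0$, $\re\xi\ge0$ at $\zeta_j$. Suppose that $|f|\le C_0|r/\xi|$ there, that $|f|\le1$ for $\re\xi=0$, and that $\log|f|=2\gamma\xi+o(\xi)$ as $\xi\downarrow0$. Then}
\[
\gamma\le\tau_j+o(N_1+N_2),
\]
\emph{uniformly in $r$, $f$ and $N_1:N_2$. The error is bounded in the cases listed in Theorem 2.}
\medskip

We first deduce Theorem 2. The value claimed for $H_l$ in (\ref{law}) can be written in two ways,
\begin{equation}\label{two}
\min(\tau_j,\tau_k)=S-\tau_l .
\end{equation}
The left side will be our upper bound and the right side our lower bound.

Put $\psi_j(w)=\sqrt{\rho_j}K(w,\zeta_j)$. Writing $\sum\partial_lP=0$ in terms of kernels, and using (\ref{basic}) and (\ref{A}), we find
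\[
[\lambda(w)+\lambda(v)^*]K(w,v)=\sum_j\psi_j(w)\psi_j(v)^* .
\]
On the circle it follows that
\[
\sum_j|\psi_j|^2=\sum_j\rho_j|K_0(w,\zeta_j)|^2=-w\lambda'(w)\equiv\sigma(w).
\]
It also follows that the vectors $\psi(w_\alpha)$ at the three preimages of an imaginary $\lambda$ are mutually orthogonal. The matrix $\psi_j(w_\alpha)/\sqrt{\sigma(w_\alpha)}$ is therefore unitary.

Write $f^\#(w)=f(1/w^*)^*$. For orthonormal $b,b'\in\mathbb C^3$ we claim that
\begin{equation}\label{prod}
r=\sigma^{-1}\Big(\sum b_j\psi_j\Big)\Big(\sum b'_j\psi_j\Big)^{\#}\in\mathcal R .
\end{equation}
Unitarity gives $|r|\le1$ and (\ref{zero}) on the circle, and (\ref{zero}) extends by analyticity. In the disk, $\psi_j$ is holomorphic and $\psi_j^\#/w$ has poles only at $p_n$, of order at most $2N_n$. The only zeros of $\lambda'$ there are simple ones at $p_n$. This proves (\ref{prod}).

Near $\zeta_j$ we have $\sigma=\psi_j\psi_j^\#+O(1)$ and
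\begin{equation}\label{exp}
\begin{aligned}
\sqrt{\rho_j}\,\psi_j&=\lambda+\tfrac12\rho_j-M_{jj}+i\theta_j+O(\xi),\\
\sqrt{\rho_j}\,\psi_k&=R_{jk}+O(\xi),
\end{aligned}
\end{equation}
with $\theta_j$ real. Note also that $\lambda^\#=-\lambda$.

For the upper bound, take any wave of order $(N_1,N_2)$ and choose $|\epsilon|=1$ with $\epsilon R_{jk}=|R_{jk}|$. The function
\[
r=(\psi_j+\epsilon\psi_k)(\psi_j-\epsilon\psi_k)^\#/\sigma
\]
is twice a function (\ref{prod}). It still belongs to $\mathcal R$, since $|r|\le(|\psi_j|^2+|\psi_k|^2)/\sigma\le1$ on the circle. By (\ref{exp}),
\[
r=\pm\big(1+2|R_{jk}|\xi\big)+O(\xi^2)
\]
at $\zeta_j$ and $\zeta_k$ respectively. The Lemma with $f=r$, applied at both points, gives $|R_{jk}|\le\min(\tau_j,\tau_k)$ up to the stated error.

For the lower bound, choose in (i)
\begin{equation}\label{g}
g(w)=\frac{\sqrt{\rho_j}}{1-w\zeta_j^*}-\frac{\epsilon\sqrt{\rho_k}}{1-w\zeta_k^*},
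\end{equation}
where $|\epsilon|=1$ is now fixed so that $g\ne0$ at $p_1$, $p_2$ and $\zeta_l$. The vector $e_j-\epsilon e_k$ has the same jets as $g$, so $P(e_j-\epsilon e_k)=0$. Hence $\psi_j-\epsilon\psi_k=g$ and $M_{jj}=M_{kk}=|M_{jk}|$. By (\ref{trace}),
\begin{equation}\label{low}
|M_{jk}|=S-\tfrac12M_{ll}.
\end{equation}
By (\ref{prod}), $r=g\psi_l^\#/(\sqrt2\sigma)$ lies in $\mathcal R$. Near $\zeta_l$, where $\sigma$ has a double pole, take
\[
f=\psi_l^\#/\sqrt\sigma=r\sqrt{2\sigma}/g .
\]
This satisfies the hypotheses of the Lemma with $C_0$ and $\delta_0$ independent of the order, and (\ref{exp}) gives $2\gamma=M_{ll}-\rho_l/2$. Thus $M_{ll}/2\le\tau_l$ up to the stated error. Since $|R_{jk}|\ge|M_{jk}|-a_l$, Eqs.~(\ref{low}) and (\ref{two}) complete the proof of Theorem 2. In particular, the explicit choice (\ref{g}) attains the law (\ref{law}) at $z=t=0$.

\textit{Proof of the Lemma.}
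We compare $\log|r|$ with a potential on the three sheets of $\lambda$. Potentials of this kind are familiar from the work of Nuttall and Stahl on Pad\'e approximation \cite{nuttall,stahl}. We need only the maximum principle and the two-constants theorem \cite{ransford}. The latter says that a subharmonic function bounded above by $U_0\ge0$, and by $0$ on a boundary set of harmonic measure $\omega$, is at most $U_0(1-\omega)$.

\emph{Step 1: the sheets.}
The hyperbolic distance between $\lambda_1$ and $\lambda_2$ is $\log\mu$. So there is an automorphism $s(\lambda)$ of the right half-plane with $s(\lambda_1)=\mu$ and $s(\lambda_2)=1$. Cut the half-plane along $(0,1]$ and $[\mu,\infty)$. The covering is connected, so its two monodromies are distinct transpositions. We number the sheets so that $1$ and $3$ are joined along $(0,1]$, and $2$ and $3$ along $[\mu,\infty)$.

We claim that $\zeta_j$ lies on the boundary of sheet $j$. By continuity we may assume $a_1>a_2>a_3$. Then $\lambda_1$ and $\lambda_2$ have different real parts and different imaginary parts. Otherwise a reflection in a horizontal line would preserve the pair. The covering is determined up to isomorphism by its branch values, so this reflection would lift to the disk. The lift would exchange two of the $\zeta_j$ and force two of the $\rho_j$ to be equal. Thus the labels $\lambda_n$ vary continuously and $\lambda=\infty$ is never the end of a cut. The sheet of each $\zeta_j$ is then constant in the connected region $a_1>a_2>a_3$.

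To identify it, let $L=a_1a_2/a_3\to\infty$ in (\ref{F}). Then $\lambda_1\to2a_1$ and $\lambda_2-iL\to2a_2$. The horizontal ray from $\lambda_1$ to $+\infty$ is a geodesic and meets the cuts only at its origin. Over this ray, Rouch\'e's theorem gives exactly one root of $F(y)=\lambda$ in $|y-iL|<1$. This branch is unramified at $\lambda_1$, so it is sheet $1$, and it ends at $y=iL$, which is $\zeta_1$. The same argument places $\zeta_2$ on sheet $2$.

\emph{Step 2: the potential.}
Fix $\nu=(\nu_1,\nu_2)\ne0$ with $\nu_n\ge0$ and $\nu_1/\nu_2\ne\mu^{\pm1}$. The rest of the proof is symmetric in the indices $1,2$, so let $\nu_1\ge\nu_2$. Put $T=0$ if $\nu_1<\mu\nu_2$, and otherwise
\[
T=\sqrt{\frac{\nu_1^2-\mu^2\nu_2^2}{\nu_1^2-\nu_2^2}}\in(0,1].
\]
The function $\phi=\sqrt{s^2-T^2}$ maps the half-plane slit along $(0,T]$ onto the half-plane. Let $\phi_1=\phi(\mu)$ and $\phi_2=\phi(1)$. If $T>0$, then $\nu_n=c\phi_n$ for some $c>0$. Define
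\begin{gather*}
G_n=\log\Big|\frac{\lambda+\lambda_n^*}{\lambda-\lambda_n}\Big|,\qquad
\tilde G_n=\log\Big|\frac{\phi+\phi_n}{\phi-\phi_n}\Big|,\\
G=\nu_1G_1+\nu_2G_2,\qquad h=\nu_1\tilde G_1-\nu_2\tilde G_2 .
\end{gather*}
The function $h$ vanishes on the slit and on the imaginary axis, and $h(s^*)=h(s)$.

On $[\mu,\infty)$ we have $\tilde G_1>\tilde G_2$, so $h>0$. On $(T,1]$, convexity of $\operatorname{artanh}$ gives $\tilde G_2>(\phi_1/\phi_2)\tilde G_1$, so $h<0$. If $T>0$, the inner normal derivative of $h$ at $\phi=iY\ne0$ is
\begin{equation}\label{normal}
\frac{2c(\mu^2-1)Y^2}{(\phi_1^2+Y^2)(\phi_2^2+Y^2)}>0,
\end{equation}
so $h>0$ next to $[0,T)$ on both sides. First-order expansions show that $h>0$ near $s=\infty$ and, if $T=0$, that $h<0$ near $s=0$.

Let $\Gamma$ be the zero set of $h$ in the open slit half-plane. By these signs, its closure misses $[0,1]\cup[\mu,\infty]$, except possibly at $s=T$ when $0<T<1$.

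On sheets $1$, $2$, $3$ respectively, put
\begin{equation}\label{Phi}
\Phi=\frac{G-h}2,\qquad\frac{G+h}2,\qquad\frac{G+|h|}2 .
\end{equation}
Then $\Phi$ vanishes on the circle. It is continuous on the closed disk, apart from the singularities $-2\nu_n\log|w-p_n|$.

Let $Z$ consist of the lift of $\Gamma$ to sheet $3$, the lift of $(0,T]$ to sheet $2$ and, if $0<T<1$, the three points over $T$. We claim that $\Phi$ is harmonic away from $Z$ and its singularities. Across the seams over $[\mu,\infty)$ and $(T,1]$ the two adjacent formulas in (\ref{Phi}) coincide. Across the seams over $(0,T)$, the function $\Phi-G/2$ passes from $-h/2$ to $h/2$, which is Schwarz reflection. When $T=1$, the point $p_2$ is a removable singularity.

Next we show that near $\zeta_j$
\begin{equation}\label{slope}
\Phi=2\tau_j(\nu)\re\xi+O(|\xi|^2),
\end{equation}
where $\nu$ replaces $(N_1,N_2)$ in $\tau_j$. We have $G_n=2\eta_n\re\xi+O(|\xi|^2)$, which settles the case $T=0$. For $T>0$, denote inner normal derivatives at $s=i\kappa$ by primes. Then $G_1'=2\mu/(\mu^2+\kappa^2)$ and $G_2'=2/(1+\kappa^2)$. Also $h'$ equals (\ref{normal}) times $|\kappa/Y|$, with $Y^2=\kappa^2+T^2$. Substitution gives $h'\ge0$ and
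\[
h'^2=(\nu_1^2G_1'-\mu\nu_2^2G_2')(G_1'-G_2'/\mu).
\]
This relation is homogeneous, so it also holds in the coordinate $\xi$. Hence $h=2\Delta\re\xi+O(|\xi|^2)$, with $\Delta$ as in (\ref{Db}). If the slit ends at $\lambda=\infty$, this remains true with $\Delta=0$, because $\phi=\pm iT+O(s^2)$ there. Step 1 now gives (\ref{slope}). If $\zeta_j$ lies on a seam, both adjacent formulas give the same coefficient.

\emph{Step 3: the maximum principle.}
Let $r\in\mathcal R$ with $N_n\le m\nu_n$. Multiply $r$ by $\prod_n(\lambda-\lambda_n)/(\lambda+\lambda_n^*)$. This keeps $r$ in $\mathcal R$, lowers the pole orders to at most $2N_n$, and only changes $C_0$. Put
\[
U=\log|r|-m\Phi+\vartheta m\log\Big|\frac{s-T}{s+T}\Big|,
\]
with $\vartheta>0$ if $0<T<1$, and $\vartheta=0$ otherwise. The function $U$ is upper semicontinuous on the closed disk, subharmonic off $Z$, and nonpositive on the circle. If its maximum $U_0$ is positive, it is attained at some $w_0\in Z$.

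When $0<T<1$, the point $w_0$ stays away from the points over $T$. Indeed, the maximum principle in the disk gives
\[
\log|r|\le\sum_n2m\nu_n\log\Big|\frac{1-p_n^*w}{w-p_n}\Big|\le m(\Phi+C),
\]
so $|(s-T)/(s+T)|\ge e^{-C/\vartheta}$ at $w_0$. Here and below, constants do not depend on $m$ or $r$.

We have $h=0$ at $w_0$, so $\Phi=G/2$ at all three preimages of $\lambda(w_0)$. By (\ref{zero}), another preimage $w'$ satisfies $|r(w')|\ge|r(w_0)|/2$. Therefore
\[
U(w')\ge U_0-\log2 .
\]
The point $w'$ lies over $\Gamma$ on sheet $1$ or $2$, or over the slit on the edge of sheet $1$. By Step 2, all such points lie in a fixed compact subset of the closed disk that misses the closure of $Z$. The open sheets $1$ and $2$ are connected, miss $Z$, and border on the circle. Hence the harmonic measure of the circle, in the disk minus $Z$, is at least some $\omega_0(\vartheta)>0$ at $w'$.

The two-constants theorem gives $U(w')\le U_0(1-\omega_0)$, and so $U_0\le\omega_0^{-1}\log2$. Since $\vartheta$ can be taken arbitrarily small, near each $\zeta_j$ we obtain
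\begin{equation}\label{BW}
\log|r|\le m\Phi+X_m,\qquad0\le X_m=o(m).
\end{equation}
If $T=0$ or $T=1$, then $X_m$ is bounded.

\emph{Step 4: the boundary derivative.}
Consider $\log|f|-2m\tau_j(\nu)\re\xi$ in a half-disk of small radius $\delta\le\delta_0$. It is subharmonic, and nonpositive on the diameter. By (\ref{slope}) and (\ref{BW}), it is at most $X_m+C(m\delta^2+|\log\delta|)$ on the arc. The harmonic measure of the arc at real $\xi$ is $(4/\pi)\arctan(\xi/\delta)$. Letting $\xi\downarrow0$ gives
\[
\gamma\le m\tau_j(\nu)+Cm\delta+C(X_m+|\log\delta|)/\delta .
\]
As $\delta$ is arbitrary, $\gamma\le m\tau_j(\nu)+o(m)$.

For each $\varepsilon>0$, finitely many of the allowed directions $\nu$ suffice to enclose every order as $N_n\le m\nu_n\le N_n+\varepsilon(N_1+N_2)$. Since $\tau_j$ is continuous and homogeneous of degree one, the uniform estimate follows.

In the cases listed in Theorem 2 we take $(N_1,N_2)=m\nu$. Then $T$ is $0$ or $1$, so $X_m$ is bounded. Since $\Delta\ne0$, the function $\Phi$ is harmonic in a fixed half-disk at $\zeta_j$. The same argument applied to $\log|f|-m\Phi$ gives $\gamma\le m\tau_j(\nu)+C$. This completes the proof.

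\textit{Conclusions.}
We have found the maximal heights of the rational rogue waves of the soliton-exchange TWRI equations. On the background of Ref.~\cite{BCDL} they are given exactly by (\ref{exact}). On all other backgrounds they follow the law (\ref{law}), which needs only the two critical values of (\ref{F}) and is attained by the explicit waves (\ref{g}). Exact finite-order heights on those backgrounds remain open. The explosive and backscatter cases, where the unitarity used here is lost, are not covered.

\end{document}
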